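\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title[Singular limits of Euler--Poisson with vacuum]{Global-in-time quasineutral and zero-electron-mass limits of bipolar Euler--Poisson equations with far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

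\begin{abstract}
We study the three-dimensional bipolar Euler--Poisson equations for a monatomic plasma of finite mass, without damping or symmetry, in the regime where the Coulomb force dominates. Let $\eps^2$ be the electron-to-ion mass ratio and $\lambda$ the Debye length. Fix a smooth expanding solution of the compressible Euler equations whose density decays like $|x|^{-\alpha}$. We prove that a nonempty open set of well-prepared data generates global smooth solutions of the bipolar system which follow this flow for all time. For $3<\alpha\le 9/2$ this holds for every $\eps\in(0,1]$ and every small $\lambda$. For the best prepared data the densities stay within $O(\eps\lambda^2)$ of a global solution of the ion model with massless electrons, which in turn stays within $O(\lambda^2)$ of the Euler flow. For every $\alpha>3$ the quasineutral limit holds at the rate $\lambda^2$ when $\lambda\ll\eps^5$. All constants are independent of time. In particular, there are global smooth solutions with far field vacuum whose plasma frequency is arbitrarily large compared with their expansion rate. The proof rests on a weighted space-time energy estimate that is uniform in both parameters and remains valid for zero electron mass.
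\end{abstract}

\maketitle

\section{Introduction}

An unmagnetized plasma of ions ($\nu=i$) and electrons ($\nu=e$) in $\R^3$ is described by the bipolar Euler--Poisson equations
\begin{equation}\label{EP}
\begin{cases}
\pa_t\rho_\nu+\dive(\rho_\nu u_\nu)=0,\\
m_\nu\pa_t(\rho_\nu u_\nu)+m_\nu\dive(\rho_\nu u_\nu\otimes u_\nu)+\nabla p_\nu(\rho_\nu)=q_\nu\rho_\nu\nabla\varphi,\\
\lambda^2\Delta\varphi=\rho_i-\rho_e .
\end{cases}
\end{equation}
The unknowns are the densities $\rho_\nu$, the velocities $u_\nu$ and the potential $\varphi$. The charges are $(q_i,q_e)=(1,-1)$, and $\lambda\in(0,1]$ is the scaled Debye length. We work on the ion time scale and consider monatomic fluids:
\[
m_i=\frac1{1+\eps^2},\quad m_e=\frac{\eps^2}{1+\eps^2},\quad 0<\eps\le1,\qquad p_\nu(\rho)=A_\nu\rho^{5/3},\quad A_\nu>0 .
\]
The enthalpies are $h_\nu(\rho)=\frac52A_\nu\rho^{2/3}$. We prescribe initial data and a vacuum at infinity:
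\begin{equation}\label{data}
(\rho_\nu,u_\nu)(0,x)=(\rho_\nu^0,u_\nu^0)(x),\qquad (\rho_\nu,\nabla\varphi)(t,x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
In a real plasma both $\eps$ and $\lambda$ are small. Formally, $\eps\to0$ gives the \emph{ion model}
\begin{equation}\label{ion}
\begin{cases}
\pa_t\rho_i+\dive(\rho_iu)=0,\\
\pa_tu+u\cdot\nabla u+\nabla\big(h_i(\rho_i)+h_e(\rho_e)\big)=0,\\
\rho_e-\lambda^2\Delta h_e(\rho_e)=\rho_i,
\end{cases}
\end{equation}
in which the electrons obey the Thomas--Fermi equation. Likewise, $\lambda\to0$ gives the compressible Euler equations
\begin{equation}\label{Euler}
\pa_t\rho+\dive(\rho u)=0,\qquad \pa_tu+u\cdot\nabla u+\nabla\big(h_i(\rho)+h_e(\rho)\big)=0 .
\end{equation}
Reductions of this kind are standard in the physics of a plasma cloud expanding into vacuum; see for example \cite{DS}. We justify both of them for such a cloud, for all time.

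For flows with vacuum, the local theory of the Euler equations is due to Makino--Ukai--Kawashima \cite{MUK}. Serre \cite{Se} and Grassin \cite{Gr} showed that a sufficiently fast expansion produces global smooth solutions. This mechanism was extended to the one-fluid Euler--Poisson system by Blanc--Danchin--Ducomet--Ne\v casov\'a \cite{BDDN} and Danchin--Ducomet \cite{DD}, and in a free boundary setting by Had\v zi\'c--Jang \cite{HJ}. The work closest to ours is that of Qian--Zhao--Zhu \cite{QZZ}. They treat the bipolar system with $\lambda=1$, adiabatic exponents below $5/3$ and small densities. They prove global existence uniformly in the mass ratio on the \emph{electron} time scale, and convergence to the unipolar system with an error constant that may depend on the time interval. In all these results the electric force is a perturbation of the free expansion. In physical terms, the plasma frequency is small compared with the expansion rate.

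The limits leading to \eqref{ion} and \eqref{Euler} belong to the opposite regime, and they have been studied away from vacuum. The quasineutral limit on bounded time intervals was justified by Cordier--Grenier \cite{CG} for the ion equation, and by Ju--Li--Li--Jiang \cite{JLLJ} and Li--Peng--Wang \cite{LPW} for two fluids. Wang--Yu \cite{WY} recently treated the ion equation near an expanding planar wave, again on bounded intervals and with positive density. Grenier--Guo--Pausader--Suzuki \cite{GGPS} derived the ion equation from the two-fluid system. Alves--Tzavaras \cite{AT} derived \eqref{ion} and \eqref{Euler} from weak solutions of \eqref{EP} in a bounded domain, assuming a strong limit solution that is bounded away from vacuum. Global-in-time limits are known near constant states in the presence of damping, see \cite{PL}. Without damping, global solutions near a constant state were constructed for fixed parameters by Guo--Ionescu--Pausader \cite{GIP}. To our knowledge, neither limit has been justified for smooth solutions with vacuum, even locally in time.

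Several difficulties arise together. The plasma frequency $\sqrt{\rho_e}/(\eps\lambda)$ is huge in the bulk and tends to zero at infinity. Each order of an asymptotic expansion therefore costs a factor $1/\rho_e$, and one cannot absorb negative powers of $\eps\lambda$ by expanding to high order. The energy controls $\eps u_e$ but not $u_e$. The two fluids have different velocities, and the term responsible for the two-stream instability has to be controlled for all time. Finally, the Coulomb force has long range, so that its effect does not become integrable in time in the natural rescaled variables.

We use the following notation. The projective variables, as in \cite{Se}, are
\begin{equation}\label{var}
s=\frac1{1+t},\quad y=sx,\qquad \rho=s^3n(s,y),\quad u=y-s\,v(s,y),\quad \nabla_x\varphi=s^3E(s,y).
\end{equation}
Thus $t\in[0,\infty)$ corresponds to $s\in(0,1]$. Put $r=(1+|y|^2)^{1/2}$. The class $S^b$ consists of the smooth functions with $|\pa_y^\gamma g|\le C_\gamma r^{b-|\gamma|}$ for all $\gamma$, and $S^b(I)=C^\infty(I;S^b)$. Throughout, $\alpha>3$ is fixed, and
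\[
\ell=\frac\alpha3-1,\qquad |g|_j=\sum_{k+|\gamma|\le j}s^kr^{|\gamma|}|\pa_s^k\pa_y^\gamma g|,\qquad [n]_j=\sup_y|\log(r^\alpha n)|_j .
\]
Note that $|g|_j$ is a function of $(s,y)$.

\begin{definition}
A solution of \eqref{EP}, \eqref{ion} or \eqref{Euler} is \emph{regular} on an interval $I$ of values of $s$ if each density satisfies $\log(r^\alpha n)\in S^0(I)$, each velocity $v$ is in $S^1(I)$, and $E\in S^{-2}(I)$ in the case of \eqref{EP}. For $0<T\le\infty$, a \emph{reference flow} up to time $T$ is a solution $(n^*,v^*)$ of \eqref{Euler} that is regular on the closed interval $[\frac1{1+T},1]$. We write $(\rho_0,u_0)$ for its initial data and $I_T=[\frac1{1+T},1]\setminus\{0\}$.
\end{definition}

Regular solutions have finite mass, and they have finite energy if $\alpha>5$. The following version of the results of \cite{Se,Gr} provides reference flows. It is proved in the Appendix.

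\begin{proposition}\label{P:ref}
Let $\log(r^\alpha\varrho)\in S^0$, $u_0\in S^1$ and $\delta>0$. The data $(\delta\varrho,u_0)$ generate a reference flow up to some time $T>0$. If the spectrum of $\nabla u_0(x)$ has distance at least $\kappa>0$ from $(-\infty,0]$ for all $x$, and $\delta$ is small enough, then one can take $T=\infty$.
\end{proposition}

From now on a reference flow up to a time $T\le\infty$ is fixed. The constants $C,\lambda_0,\delta_0$ depend only on this flow, on $\alpha$ and on $A_i,A_e$. They never depend on $\eps$, $\lambda$ or the time variable. Our first theorem concerns the ion model.

\begin{theorem}\label{T:ion}
Let $3<\alpha\le9/2$. There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, system \eqref{ion} with $(\rho_i,u)|_{t=0}=(\rho_0,u_0)$ has a unique regular solution $(\tilde n_i,\tilde n_e,\tilde v)$ on $I_T$. It satisfies
\begin{equation}\label{ionest}
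\sum_\nu|\log(\tilde n_\nu/n^*)|_{12}+r^{1+2\alpha/3}|\tilde v-v^*|_{12}\le C\lambda^2\qquad\text{on }I_T\times\R^3 .
\end{equation}
\end{theorem}

To compare two tuples $\bU=(n_i,n_e,v_i,v_e,E)$ and $\bar\bU=(\bar n_i,\bar n_e,\bar v_i,\bar v_e,\bar E)$, set
\[
\zeta_\nu=\log(n_\nu/\bar n_\nu),\qquad V_\nu=v_\nu-\bar v_\nu,\qquad F=E-\bar E .
\]
Given an integer $K$ and $\mu\ge0$, let $\theta=1+\mu r^\alpha$ and $w=(r^{-\alpha}\theta)^{1/2}$, and define
\begin{equation}\label{energy}
\begin{gathered}
\cD=\sum_\nu\int w^2\big(m_\nu|V_\nu|_K^2+r^{-2\alpha/3}|\zeta_\nu|_K^2\big)dy,\qquad
\cG=\sum_\nu m_\nu\int w^2r^2|\zeta_\nu|_{K-1}^2dy,\\
\cE=\cE(\bU,\bar\bU)=s\cD+\cG+\lambda^2s^2\int|F|_K^2dy .
\end{gathered}
\end{equation}
The quantity $\cE^{1/2}$ satisfies the triangle inequality. We consider two regimes, both with $K=8$.
\begin{itemize}
\item[(I)] \emph{Arbitrary mass ratio.} Here $3<\alpha\le9/2$, $0<\eps\le1$ and $0<\lambda\le\lambda_0$. The limit $(\tilde n_i,\tilde n_e,\tilde v)$ is the solution in Theorem \ref{T:ion}, and
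\[
\mu=0,\qquad b=\ell,\qquad \Lambda=\eps\lambda,\qquad \eta_0=\eps\lambda^2 .
\]
\item[(II)] \emph{Arbitrary algebraic tail.} Here $\alpha>3$, $0<\eps\le1$ and $0<\lambda\le\lambda_0\eps^5$. The limit is $(\tilde n_i,\tilde n_e,\tilde v)=(n^*,n^*,v^*)$, and
\[
\mu=\eps^2\lambda^2,\qquad b=-2,\qquad \Lambda=(\eps\lambda)^{5/3},\qquad \eta_0=\lambda^2 .
\]
\end{itemize}
In both regimes $\eta_0\le\lambda_0^{1/3}\Lambda$. We put
\[
\Phi=m_ih_e(\tilde n_e)-m_eh_i(\tilde n_i),\qquad \tilde\bU=(\tilde n_i,\tilde n_e,\tilde v,\tilde v,-\nabla\Phi).
\]
The second theorem gives existence for the bipolar system, uniformly in the parameters. It is global in time when $T=\infty$.

\begin{theorem}\label{T:main}
There are $\lambda_0,\delta_0,C>0$ such that the following holds in regimes \textup{(I)} and \textup{(II)}. Assume that
\begin{itemize}
\item[$(\mathrm A_1)$] $u_\nu^0-u_0\in S^b$ and $\log(\rho_\nu^0/\rho_0)\in S^{b-1}$ for $\nu=i,e$;
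\item[$(\mathrm A_2)$] $\eta:=\cE(\bU,\tilde\bU)^{1/2}|_{s=1}<\delta_0\Lambda$, the time derivatives of $\bU$ being computed from the equations.
\end{itemize}
Then \eqref{EP}--\eqref{data} has a unique regular solution $\bU$ on $I_T$, and
\begin{equation}\label{mainest}
\sup_{s\in I_T}\cE(\bU,\tilde\bU)^{1/2}\le C(\eta+\eta_0).
\end{equation}
For every $(\eps,\lambda)$ in the regime there are data satisfying $(\mathrm A_1)$--$(\mathrm A_2)$ with $\eta\le C\eta_0$ and $\int\rho_i^0=\int\rho_e^0=\int\rho_0$.
\end{theorem}

The third theorem gives the error in the original variables. Let $(\tilde\rho_\nu,\tilde u)$ correspond to $(\tilde n_\nu,\tilde v)$ through \eqref{var}, and let $\tilde\varphi=m_eh_i(\tilde\rho_i)-m_ih_e(\tilde\rho_e)$ be the ambipolar potential.

\begin{theorem}\label{T:err}
The solution in Theorem \ref{T:main} satisfies $\|n_\nu-\tilde n_\nu\|_{H^7(\R^3)}\le C(\eta+\eta_0)$ for $s\in I_T$. Moreover, at every $(t,x)$ with $s\in I_T$,
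\begin{multline}\label{err}
(1+t)^3|\rho_\nu-\tilde\rho_\nu|+\sqrt{m_\nu(1+t)}\;r^{\frac{3-\alpha}2}|u_\nu-\tilde u|\\
+\lambda(1+t)^2|\nabla\varphi-\nabla\tilde\varphi|\le C(\eta+\eta_0).
\end{multline}
\end{theorem}

The densities themselves have size $(1+t)^{-3}$, so the first term in \eqref{err} measures a relative error, uniformly in time. Suppose that $\eta\le C\eta_0$. In regime (I) we obtain the zero-electron-mass limit at fixed $\lambda$, with rate $\eps\lambda^2$. Together with \eqref{ionest}, this gives convergence to the Euler equations with rate $\lambda^2$, with no relation between $\eps$ and $\lambda$. Regime (II) gives the quasineutral limit for all algebraic tails of finite mass. A rescaling yields large solutions of the system with fixed constants.

\begin{corollary}\label{C:large}
Let $T=\infty$, $\alpha>3$ and $\eps\in(0,1]$. For all large $B$, system \eqref{EP} with $\lambda=1$ has a global regular solution whose data satisfy, uniformly in $x$ as $B\to\infty$,
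\[
\rho_\nu^0=B\rho_0\,(1+o(1)),\qquad u_\nu^0=B^{1/3}\big(u_0+o(1)(1+|x|)\big).
\]
\end{corollary}

\begin{remark}
For $\lambda=1$ the ratio $\sqrt\rho/|\nabla u|$ is invariant under the scaling of \eqref{EP}. It is small in \cite{BDDN,DD,QZZ}, and it is of order $B^{1/6}$ in Corollary \ref{C:large}. The smallness of $\delta$ in Proposition \ref{P:ref} concerns only the sound speed of the reference flow. For finite $T$ the theorems need no smallness or expansion of that flow.
\end{remark}

\begin{remark}
The rate $\lambda^2$ is optimal in general. Indeed, if $\eps$ is fixed and $\eta\le C\eta_0$, then \eqref{mainest} gives $\lambda^{-2}(n_i-n_e)\to-s\Delta(m_ih_e-m_eh_i)(n^*)$ as $\lambda\to0$. This limit is nonzero when $m_iA_e\ne m_eA_i$.
\end{remark}

\begin{remark}
Some upper bound on $\alpha$ is necessary in regime (I). For a regular solution of \eqref{ion}, the function $\psi=h_e(\rho_e)$ is comparable to $|x|^{-2\alpha/3}$ at infinity, while $\Delta\psi=O(|x|^{-\alpha})$. Its spherical mean is then $O(|x|^{2-\alpha})$, which forces $\alpha\le6$. We do not treat $9/2<\alpha\le6$ in regime (I), compactly supported densities, or other adiabatic exponents. Condition $(\mathrm A_2)$ is a preparation of the data that excludes large initial plasma oscillations. For fixed $(\eps,\lambda)$ it is an open condition in the topology of $(\mathrm A_1)$. At fixed $\lambda$ we prove that $u_e$ stays bounded as $\eps\to0$, in the weighted sense of \eqref{err}, but we do not identify its limit.
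\end{remark}

In \S2 we reformulate the problem and explain the strategy. The local theory is in \S3, and the uniform energy estimate is in \S4. Theorem \ref{T:ion} is proved in \S5. Theorems \ref{T:main} and \ref{T:err} and Corollary \ref{C:large} are proved in \S6. The Appendix contains two standard lemmas and the proof of Proposition \ref{P:ref}.

\section{Reformulation and Main Strategies}

\subsection{Reformulation and approximate solutions}
Along a particle path, \eqref{var} gives $dy/ds=v$ and $du/dt=s^3\,dv/ds$. Also $\nabla_xh_\nu(\rho)=s^3\nabla_yh_\nu(n)$. With $D_\nu=\pa_s+v_\nu\cdot\nabla$, system \eqref{EP} therefore becomes
\begin{gather}
\pa_sn_\nu+\dive(n_\nu v_\nu)=0,\qquad \lambda^2s\dive E=n_i-n_e,\qquad\operatorname{curl}E=0,\label{con}\\
m_\nu D_\nu v_\nu+\nabla h_\nu(n_\nu)-q_\nu E=0.\label{mom}
\end{gather}
It has to be solved from $s=1$ down to $s=0$. In the same way \eqref{ion} keeps its form with $\lambda^2s$ in place of $\lambda^2$, and \eqref{Euler} is unchanged. We always have $0\le s\le2$.

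A \emph{state} is a tuple $\bU$ that has the regularity of a regular solution and satisfies \eqref{con}. Its \emph{residuals} $R_\nu$ are the left sides of \eqref{mom}. We build states by the following correction, a version of which appears in \cite{AT}. If $(n,v)$ solves the continuity equation and $X$ is a vector field, define $(n',v')=\cC_X(n,v)$ by
\[
n'=n+\lambda^2s\dive X,\qquad n'v'=nv-\lambda^2\pa_s(sX).
\]
Then $(n',v')$ solves the continuity equation as well.

\begin{lemma}\label{L:cor}
Let $0<\delta\le1$, and assume that
\[
[n]_{j+1}\le M,\qquad |v|_{j+1}\le Ms^{-1/2}r,\qquad |X|_{j+2}\le M\delta r^{-1-2\alpha/3}.
\]
Assume also that $\lambda^2r^{\ell-1}$ is small enough on the support of $X$, depending on $M$ and $j$. Then, with $D=\pa_s+v\cdot\nabla$ and $D'=\pa_s+v'\cdot\nabla$,
\[
|v'-v|_{j+1}+r|\log(n'/n)|_{j+1}+s|D'v'-Dv|_j+|\nabla h_\nu(n')-\nabla h_\nu(n)|_j\le C_{M,j}\,\delta\lambda^2r^\ell .
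\]
The left side vanishes outside the support of $X$.
\end{lemma}

\begin{proof}
Use Leibniz' rule in the identities
\begin{gather*}
\frac{n'}n-1=\frac{\lambda^2s\dive X}n,\qquad v'-v=-\frac{\lambda^2}{n'}\big(\pa_s(sX)+s\,v\dive X\big),\\
D'v'-Dv=D'(v'-v)+(v'-v)\cdot\nabla v,
\end{gather*}
and note that $r^\alpha r^{-1-2\alpha/3}=r^\ell$.
\end{proof}

The corrections have finite energy precisely because the mass is finite:
\begin{equation}\label{fin}
\int r^{-\alpha}r^{2\ell}dy=\int r^{-2-\alpha/3}dy<\infty .
\end{equation}

\subsection{Main strategies}
The proof has three parts.
\begin{itemize}
\item We estimate the difference of two states (\S4). As in the theory of singular limits with prepared data \cite{KM,BK,Sc}, we commute with time derivatives as well as space derivatives. The spatial derivatives are the vector fields of Klainerman \cite{Kl}. Differentiating the \emph{flux} $nv$ in place of the velocity removes every commutator with the singular terms. The time weight $s^{2k+1}$ on $k$ time derivatives then produces an exact cancellation in the field energy, and a dissipation $\cD$ in the fluid energy. This dissipation absorbs the two-stream term and the remaining commutators, with no loss in time.
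\item The estimate holds for $m_e=0$. This gives the ion model globally in time (\S5).
\item From the ion model we build an explicit state whose residual has size $\eps\lambda^2$ in the energy norm (\S6). This is below the threshold $\eps\lambda$ needed to control $v_e$ and the two-stream term, so no expansion to higher order is required. Prepared data are produced by switching this residual off smoothly before $t=0$. A similar ramping is known in geophysical fluid dynamics as optimal balance \cite{GMO}.
\end{itemize}

\section{Local existence with far field vacuum}

We begin with the electron equation of the ion model. Below, $Z$ denotes any of the vector fields
\begin{equation}\label{Z}
\pa_j,\qquad y_j\pa_l-y_l\pa_j,\qquad y\cdot\nabla ,
\end{equation}
and $Z^\beta$ denotes a product of $|\beta|$ of them. The sum of $s^k|Z^\beta\pa_s^kg|$ over $k+|\beta|\le j$ is comparable to $|g|_j$.

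\begin{lemma}\label{L:TF}
Let $3<\alpha<6$ and $M>0$. There is $\lambda_1(M)>0$ with the following property. If $\lambda\le\lambda_1(M)$, $I\subset(0,2]$, $\log(r^\alpha n)\in S^0(I)$ and $[n]_0\le M$, then
\[
n_e-\lambda^2s\Delta h_e(n_e)=n
\]
has a unique solution with $\log(r^\alpha n_e)\in S^0(I)$. It satisfies $[n_e]_0\le M+1$ and, uniformly in $\lambda$ and $s$,
\[
[n_e]_j\le C_j([n]_{j-1})\,(1+[n]_j),\qquad j\ge1 .
\]
The bound for a derivative containing $k$ factors $\pa_s$ involves only derivatives of $n$ with at most $k$ such factors.
\end{lemma}

\begin{proof}
With $\psi=h_e(n_e)$ and $\mathcal N=h_e^{-1}$, the equation reads $\mathcal N(\psi)-\lambda^2s\Delta\psi=n$. Since $|\Delta r^{-2\alpha/3}|\le Cr^{-\alpha}$, the functions $h_e(e^{\pm(M+1)}r^{-\alpha})$ are a supersolution and a subsolution for small $\lambda$. Monotone iteration on balls gives a solution between them. It is unique among solutions tending to zero, by the maximum principle.

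We claim the following linear bound. Suppose that $a\ge a_0r^{-\alpha/3}$, that $\lambda$ is small depending on $a_0$, and that $\phi$ grows at most polynomially. Then
\begin{equation}\label{maxp}
|a\phi-\lambda^2s\Delta\phi|\le r^{-\alpha}\quad\Longrightarrow\quad|\phi|\le2a_0^{-1}r^{-2\alpha/3}.
\end{equation}
Indeed, the function on the right is a supersolution. Since $\alpha<6$, for every $p$ the function $(R^2+|y|^2)^p$ is a supersolution of the homogeneous equation if $R$ is large. Add a small multiple of it, apply the maximum principle, and let the multiple tend to zero.

We have $\mathcal N'(\psi)\ge a_0(M)r^{-\alpha/3}$. Applying \eqref{maxp} to difference quotients shows that $\psi$ is smooth in $s$. Interior elliptic estimates show that its derivatives grow at most polynomially. Let $P=Z^\beta(s\pa_s)^k$. Let $P^\sharp$ be obtained from $P$ by replacing $y\cdot\nabla$ with $y\cdot\nabla+2$, and $s\pa_s$ with $s\pa_s-1$. Then
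\[
(\mathcal N'(\psi)-\lambda^2s\Delta)P\psi=P^\sharp n-\big(P^\sharp\mathcal N(\psi)-\mathcal N'(\psi)P\psi\big).
\]
The bracket contains only lower derivatives of $\psi$, with at most $k$ factors $\pa_s$. The estimates follow from \eqref{maxp} by induction on the order.
\end{proof}

\begin{lemma}\label{L:loc}
Fix the parameters and $s_1\in(0,2]$. Let data be given at $s=s_1$ with $\log(r^\alpha n_\nu)\in S^0$ and $v_\nu\in S^1$. Then \eqref{con}--\eqref{mom}, with given forces in $S^1((0,2])$ added to \eqref{mom}, has a unique regular solution near $s_1$. It can be continued within $(0,2]$, in either direction, as long as $[n_\nu]_5+\sup_yr^{-1}|v_\nu|_5$ stays bounded. The same holds for the Euler equations. If $\alpha<6$, it also holds for the ion model as long as $[n_i]_0\le M$, where $\lambda\le\lambda_1(M+1)$.
\end{lemma}

\begin{proof}
We use the uniformly local norms $\|\cdot\|_{(j)}$ of Lemma \ref{L:Kato}. For each fluid with positive mass put $\pi=(n^{1/3},v)/r$ and $\sigma=\log(r^\alpha n)$. Lemma \ref{L:Kato} solves the fluid equations for a given force $g$. The function $\sigma$ solves
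\[
\pa_s\sigma+v\cdot\nabla\sigma=\alpha\,v\cdot\nabla\log r-\dive v .
\]
Thus $\|\sigma\|_{(j-1)}$ is controlled linearly by its initial value and $\int\|\pi\|_{(j)}ds$, with a constant depending on $\|(\pi,\sigma)\|_{(3)}$. Differences are controlled in the same way for $j=3$.

The electric force $g=g[\sigma]$ is of lower order. More precisely, for $j\ge6$ and locally uniformly in $s>0$,
\begin{equation}\label{force}
\begin{gathered}
\|g[\sigma]/r\|_{(j)}\le C(\|\sigma\|_{(j-2)})(1+\|\sigma\|_{(j-1)}),\\
\|(g[\sigma]-g[\sigma'])/r\|_{(3)}\le C(\|(\sigma,\sigma')\|_{(4)})\|\sigma-\sigma'\|_{(2)} .
\end{gathered}
\end{equation}
Here the constants may depend on $\eps$ and $\lambda$. For the bipolar system, the Newtonian field of a charge density $O(r^{-\alpha})$ is $O(r^{-2})$ because $\alpha>3$. Interior elliptic estimates on dyadic shells then give \eqref{force} and $E\in S^{-2}$.

For the ion model, $g=-\nabla\psi$ with $\lambda^2s\Delta\psi=\mathcal N(\psi)-n_i$. By Lemma \ref{L:TF} and Sobolev embedding, $\|r^{2\alpha/3}\psi\|_{(j-3)}$ obeys the first bound in \eqref{force}. An interior elliptic estimate, combined with Moser's estimate for $\mathcal N(\psi)$, gains two derivatives and loses the weight $r^{2-\alpha/3}$. Applying it twice bounds $\|r^{4\alpha/3-4}\psi\|_{(j+1)}$, which suffices since $\alpha>3$. The difference of two potentials is treated in the same way, starting from \eqref{maxp}.

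Now iterate, computing the force from the previous iterate. On a short interval the iterates $(\pi,\sigma)$ are bounded in $\|\cdot\|_{(6)}\times\|\cdot\|_{(5)}$, and they form a contracting sequence in $\|\cdot\|_{(3)}\times\|\cdot\|_{(2)}$. Each estimate with $j\ge6$ is linear in the highest norm. Hence all higher norms stay finite on the same interval, by induction on $j$ and Gr\"onwall's inequality. The same argument gives the continuation criterion. Smoothness in $s$ follows from the equations.
\end{proof}

If $(n,v)$ and $(\bar n,\bar v)$ solve the continuity equation, their differences satisfy
\begin{equation}\label{transp}
DV+V\cdot\nabla\bar v=Dv-\bar D\bar v,\qquad D\zeta=-\dive V-V\cdot\nabla\log\bar n .
\end{equation}
Along the flow of a field in $S^1$, the weight $r$ changes by a bounded factor in finite time. Differentiating \eqref{transp} and integrating along this flow gives the next lemma.

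\begin{lemma}\label{L:dec}
Let $(n,v)$ and $(\bar n,\bar v)$ be regular on $I$, with $Dv-\bar D\bar v\in S^b(I)$ and $b\le1$. If $V\in S^b$ and $\zeta\in S^{b-1}$ at one time, then $V\in S^b(I)$ and $\zeta\in S^{b-1}(I)$.
\end{lemma}

\section{Uniform global \textit{a priori} estimates}

In this section $m_i+m_e=1$ and $0\le m_e\le\frac12$, so the electron mass may vanish. Let $K\ge8$ and $L=\lfloor K/2\rfloor+1$. We assume one of the following:
\begin{equation}\label{cases}
\mu=0,\ \ b=\ell<1;\qquad\text{or}\qquad 0<\mu\le2m_e\lambda^2,\ \ \mu^{2/3}\le2m_e,\ \ b=-2 .
\end{equation}

\begin{proposition}\label{P:en}
Let $\bU$ and $\bar\bU$ be states on a compact interval $I\subset(0,2]$, with $V_\nu\in S^b(I)$ and $\zeta_\nu\in S^{b-1}(I)$. Let $f_\nu=R_\nu-\bar R_\nu$, and assume that $f_e=0$ if $m_e=0$. Put
\[
\cR^2=\sum_{m_\nu>0}\frac{s^2}{m_\nu}\int w^2|f_\nu|_K^2dy .
\]
Suppose that a constant $M$ and a continuous function $\omega(s)\ge1$ satisfy
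\begin{equation}\label{H}
\begin{gathered}
[\bar n_\nu]_{K+1}+[n_\nu]_L\le M,\qquad |\bar v_\nu|_{K+1}+|v_\nu|_L\le\omega r,\\
|v_i-v_e|\le\lambda\omega\,r^{\alpha/6}\theta^{1/2},\qquad s\omega^2\le M,\qquad \int_I\omega^2ds\le M .
\end{gathered}
\end{equation}
Then, for $s\le s_1$ in $I$,
\begin{equation}\label{enest}
\cE(s)+\Big|\int_s^{s_1}\cD\,ds'\Big|\le C\Big(\cE(s_1)+\int_I\cR^2ds'\Big),
\end{equation}
where $C$ depends only on $M,K,\alpha,A_i,A_e$. If $I\subset[1,2]$, then \eqref{enest} also holds for $s\ge s_1$.
\end{proposition}

The rest of this section is the proof. Implicit constants have the same dependence as $C$. We omit the index $\nu$ when only one fluid is involved.

\subsection{The differentiated equations}
The fields \eqref{Z} act on vector fields by the Lie derivative $X\mapsto(Z\cdot\nabla)X-(X\cdot\nabla)Z$. They are affine, so Leibniz' rule holds for $gX$ and for $(X\cdot\nabla)X'$, and $\dive ZX=Z\dive X$. Moreover $Z\nabla g=\nabla Z^\flat g$, where $Z^\flat=Z-2$ for $Z=y\cdot\nabla$ and $Z^\flat=Z$ otherwise. In particular, gradients are mapped to gradients.

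Let $\Gamma=Z^\beta\pa_s^k$ with $|\Gamma|=|\beta|+k\le K$. An operator $\Gamma'$ has indices $\beta',k'$. We write $\Gamma'\prec\Gamma$ if $|\Gamma'|<|\Gamma|$, or if $|\Gamma'|=|\Gamma|$ and $|\beta'|<|\beta|$. Put
\[
|g|_\prec=\sum_{\Gamma'\prec\Gamma}s^{k'}|\Gamma'g| .
\]
Let $N=n-\bar n$ and $c^2=nh'(n)\simeq r^{-2\alpha/3}$. We use the unknowns
\[
\Sigma=\frac{\Gamma N}n,\qquad \Pi=\Gamma^\flat\big(h(n)-h(\bar n)\big),\qquad W=\frac{\Gamma(nv-\bar n\bar v)-v\,\Gamma N}n .
\]
Apply $\Gamma$ to the differences of the continuity and momentum equations. This gives exactly
\begin{equation}\label{diff}
nD\Sigma+\dive(nW)=0,\qquad mDW+\nabla\Pi=q\,\Gamma F+\Gamma f+mG,
\end{equation}
where
\[
G=D(W-\Gamma V)-\big(\Gamma(v\cdot\nabla V)-v\cdot\nabla\Gamma V\big)-\Gamma(V\cdot\nabla\bar v).
\]
The important point is that the commutator $G$ is multiplied by the mass $m$.

\begin{lemma}\label{L:comm}
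The following pointwise estimates hold:
\begin{align}
s^kr|D\Gamma\zeta|&\lesssim|V|_K+\omega r|\zeta|_{K-1}\qquad\text{if }|\Gamma|\le K-1,\label{c1}\\
s^k|\Gamma\zeta|&\lesssim s^k|\Pi|/c^2+|\zeta|_\prec,\qquad s^k\big(|\Pi|/c^2+|\Sigma|\big)\lesssim|\zeta|_K,\label{c2}\\
s^{k+1}|D(\Pi/c^2-\Sigma)|&\lesssim|\zeta|_\prec+s\omega|\zeta|_K,\label{c3}\\
s^k|W-\Gamma V|&\lesssim|V|_\prec+\omega r|\zeta|_{K-1},\label{c4}\\
s^{k+1}|G|&\lesssim|V|_\prec+s\omega|V|_K+\omega r|\zeta|_{K-1}.\label{c5}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{H} and the continuity equations,
\begin{equation}\label{low}
|\zeta|_L\lesssim1,\qquad |V|_L\le\omega r,\qquad |\pa_s\log\bar n|_K+|\pa_s\zeta|_{L-1}\lesssim\omega .
\end{equation}
To prove \eqref{c1}, apply $\Gamma$ to the second equation in \eqref{transp} and write $v=\bar v+V$ in the commutator. In each product of a derivative of $V$ with a derivative of $\zeta$, one factor has order at most $L$. We bound that factor by \eqref{low}.

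Call $a$ a \emph{coefficient} if it is a product of a smooth function of $\zeta$, of factors $\Gamma''\log\bar n$ with $1\le|\Gamma''|\le K$, and of factors $\Gamma''\zeta$ with $|\Gamma''|\le L-1$. If $a$ contains $k_a$ time derivatives in total, then \eqref{low} gives
\begin{equation}\label{coef}
s^{k_a}|a|\lesssim1,\qquad s^{k_a}|Da|\lesssim\omega,\qquad s^{k_a}|a|\lesssim s\omega\ \text{ if }k_a\ge1 .
\end{equation}
Consider a term $a\,\Gamma'g$ with $|\Gamma'|<|\Gamma|$, $|\beta'|\le|\beta|$ and $k_a+k'=k$. We claim that
\begin{equation}\label{tri}
s^k|a\,\Gamma'g|\lesssim|g|_\prec,\qquad s^{k+1}|D(a\,\Gamma'g)|\lesssim|g|_\prec+s\omega|g|_K .
\end{equation}
Only the term $a\,\pa_s\Gamma'g$ needs comment. If $|\beta'|<|\beta|$, then $\pa_s\Gamma'\prec\Gamma$. Otherwise $k_a\ge1$, and we use the last bound in \eqref{coef}.

Now $N=\bar n(e^\zeta-1)$, $h(n)-h(\bar n)=h(\bar n)(e^{2\zeta/3}-1)$ and $c^2=\frac23h(n)$. For $|\Gamma|\ge1$, the chain rule writes both $\Sigma-\Gamma\zeta$ and $\Pi/c^2-\Gamma\zeta$ as sums of terms $a\,\Gamma'\zeta$ as in \eqref{tri}. Here $\Gamma'\zeta$ is the $\zeta$-factor of highest order, so the other $\zeta$-factors have order at most $\lfloor K/2\rfloor=L-1$. For $|\Gamma|=0$ we have $\Sigma=1-e^{-\zeta}$ and $\Pi/c^2=\frac32(1-e^{-2\zeta/3})$. Their difference vanishes to second order at $\zeta=0$, and $|D\zeta|\lesssim\omega$. This proves \eqref{c2} and \eqref{c3}.

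Next, expand $\Gamma$ on $nv-\bar n\bar v=\bar nV+N\bar v+NV$. The terms in which all derivatives fall on $V$, or all on $N$, add up to $n\Gamma V+v\Gamma N$ when $|\Gamma|\ge1$. When $|\Gamma|=0$ we have $W-V=-NV/n$. It follows that $W-\Gamma V$ is a sum of terms of two types:
\begin{itemize}
\item[(i)] $a\,\Gamma'V$, as in \eqref{tri};
\item[(ii)] $a\,\Gamma'\zeta\;\Gamma''Y$ with $|\Gamma'|\le K-1$, where either $Y=\bar v$ and $|\Gamma''|\le K$, or $Y=V$ and $|\Gamma''|\le L-1$.
\end{itemize}
Indeed, a term coming from $NV$ is of type (i) if between $1$ and $L-1$ derivatives fall on $N$. Otherwise at most $K-L\le L-1$ derivatives fall on $V$, and it is of type (ii).

Terms of type (i) are estimated by \eqref{tri}. For type (ii), use $s\omega\lesssim1$ to get
\[
s^{k''}|\Gamma''Y|+s^{k''+1}|D\Gamma''Y|\lesssim\omega r .
\]
Together with \eqref{coef} and \eqref{c1}, this bounds $s^k$ times such a term by $\omega r|\zeta|_{K-1}$. It bounds $s^{k+1}$ times its $D$-derivative by $s\omega|V|_K+\omega r|\zeta|_{K-1}$. Finally, $s^k$ times the last two terms of $G$ is $O(\omega|V|_K)$, by \eqref{H} and \eqref{low}. This proves \eqref{c4} and \eqref{c5}.
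\end{proof}

\subsection{The energy identity}
Define
\begin{gather*}
e_\nu=\frac12\int\theta n_\nu\Big(m_\nu|W_\nu|^2+\frac{\Pi_\nu^2}{c_\nu^2}\Big)dy,\qquad d_\Gamma=s^{2k}(e_i+e_e),\\
\cE_\Gamma=s\,d_\Gamma+\tfrac12\lambda^2s^{2k+2}\|\Gamma F\|_{L^2}^2 .
\end{gather*}
Note that $\theta n\simeq w^2$. Let $\cD_\prec$ be defined like $\cD$, with $|\cdot|_\prec$ in place of $|\cdot|_K$. By \eqref{c2}, \eqref{c4} and induction along $\prec$,
\begin{equation}\label{equiv}
d_\Gamma\lesssim\cD+\omega^2\cG,\qquad \cD_\prec\lesssim\sum_{\Gamma'\prec\Gamma}d_{\Gamma'}+\omega^2\cG,\qquad \cD\lesssim\sum_{|\Gamma|\le K}d_\Gamma+\omega^2\cG .
\end{equation}
In particular $s\,d_\Gamma\lesssim\cE$, because $s\omega^2\le M$.

By \eqref{fin} and \eqref{cases}, all integrands below decay faster than $r^{-3}$ and all fluxes decay faster than $r^{-2}$. So the integrations by parts are justified. Using $\frac d{ds}\int ng=\int nDg$ and \eqref{diff}, we obtain for each fluid
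\begin{equation}\label{eid}
\frac{de}{ds}=q\int nW\cdot\Gamma F+\mathcal J_1+\mathcal J_2+\mathcal J_3,
\end{equation}
where
\begin{align*}
\mathcal J_1&=\int\theta n\,W\cdot(\Gamma f+mG)+\int\theta n\,\Pi\,D(\Pi/c^2-\Sigma),\\
\mathcal J_2&=\frac12\int n\,(D\theta)\big(m|W|^2+\Pi^2/c^2\big)-\frac12\int\theta n\,\Pi^2D(c^{-2}),\\
\mathcal J_3&=q\int(\theta-1)nW\cdot\Gamma F+\int n\,\Pi\,W\cdot\nabla\theta .
\end{align*}
By \eqref{c3} and \eqref{c5},
\[
s^{2k+1}|\mathcal J_1|\lesssim d_\Gamma^{1/2}\big(\cR+\cD_\prec^{1/2}+s\omega\cD^{1/2}+\omega\cG^{1/2}\big).
\]
This remains true for electrons with $m_e=0$, since the first integral in $\mathcal J_1$ then vanishes. Since $|D\theta|\lesssim\omega\theta$ and $|D\log c|\lesssim\omega$, we have $s^{2k+1}|\mathcal J_2|\lesssim s\omega d_\Gamma$. The term $\mathcal J_3$ vanishes if $\mu=0$. If $\mu>0$, then \eqref{cases} gives
\[
(\theta-1)n\lesssim\mu\lesssim\sqrt m\,\lambda w,\qquad \frac{c|\nabla\theta|}\theta\lesssim\frac{\mu r^{2\alpha/3}}{1+\mu r^\alpha}\le\mu^{1/3}\lesssim\sqrt m .
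\]
Hence $s^{2k+1}|\mathcal J_3|\lesssim d_\Gamma^{1/2}\cE^{1/2}+s\,d_\Gamma$. Altogether,
\begin{equation}\label{J}
s^{2k+1}\sum_{l=1}^3|\mathcal J_l|\lesssim d_\Gamma^{1/2}\big(\cR+\cD_\prec^{1/2}+\omega\cE^{1/2}\big).
\end{equation}

It remains to treat the electric work. By \eqref{con}, the field
\[
\sum_\nu q_\nu\Gamma(n_\nu v_\nu-\bar n_\nu\bar v_\nu)+\lambda^2\big(s\pa_s\Gamma F+(k+1)\Gamma F\big)
\]
is divergence free. It belongs to $L^2$, so it is orthogonal to the gradient $\Gamma F$. By the definition of $W_\nu$,
\begin{equation}\label{work}
\sum_\nu q_\nu\int n_\nu W_\nu\cdot\Gamma F=-\lambda^2\int\Gamma F\cdot\big(s\pa_s\Gamma F+(k+1)\Gamma F\big)-\mathcal J_4-\mathcal J_5,
\end{equation}
where
\[
\mathcal J_4=\int\Gamma F\cdot v_i\;\Gamma(N_i-N_e),\qquad \mathcal J_5=\int\Gamma F\cdot(v_i-v_e)\,\Gamma N_e .
\]
We have $\Gamma(N_i-N_e)=\lambda^2\dive(s\Gamma F+kZ^\beta\pa_s^{k-1}F)$. For the first part we use the stress identity, as in \cite{Br}: a gradient $X$ satisfies $X\dive X=\dive(X\otimes X-\frac12|X|^2\mathbb I)$. For the second part we use $|v_i|\le\omega r$. This gives $s^{2k+1}|\mathcal J_4|\lesssim\omega\cE$.

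The two-stream term $\mathcal J_5$ is estimated by \eqref{H}, \eqref{c2} and the identity $r^{\alpha/6}\theta^{1/2}r^{-\alpha}=wr^{-\alpha/3}$:
\[
s^{2k+1}|\mathcal J_5|\lesssim\omega\int\lambda s|F|_K\;wr^{-\alpha/3}|\zeta_e|_K\lesssim\omega\cE^{1/2}\cD^{1/2}.
\]

Multiplied by $s^{2k+1}$, the first term on the right of \eqref{work} is exactly minus the derivative of the field part of $\cE_\Gamma$. Hence \eqref{eid}--\eqref{work} yield
\begin{equation}\label{key}
\Big|\frac{d\cE_\Gamma}{ds}-(2k+1)d_\Gamma\Big|\lesssim d_\Gamma^{1/2}\big(\cR+\cD_\prec^{1/2}+\omega\cE^{1/2}\big)+\omega\cE+\omega\cE^{1/2}\cD^{1/2}.
\end{equation}

\subsection{Closing the estimate}
By \eqref{key}, \eqref{equiv} and Young's inequality,
\[
-\frac{d\cE_\Gamma}{ds}+\frac12d_\Gamma\le C\Big(\sum_{\Gamma'\prec\Gamma}d_{\Gamma'}+\omega^2\cE+\omega\cE^{1/2}\cD^{1/2}+\cR^2\Big).
\]
Define
\[
\widehat\cG=\sum_\nu\sum_{|\Gamma|\le K-1}m_\nu s^{2k}\int\theta n_\nu r^2|\Gamma\zeta_\nu|^2\simeq\cG .
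\]
Differentiating the factors $s^{2k}$ gives a nonnegative contribution to $d\widehat\cG/ds$. So \eqref{c1} implies
\[
-\frac{d\widehat\cG}{ds}\lesssim\omega\cG+\cG^{1/2}\cD^{1/2}.
\]
Let $\operatorname{rk}\Gamma$ be the position of the pair $(|\Gamma|,|\beta|)$ in lexicographic order, and set
\[
\widehat\cE=\widehat\cG+\sum_{|\Gamma|\le K}\delta^{\operatorname{rk}\Gamma}\cE_\Gamma .
\]
For a small fixed $\delta$, the sums over $\Gamma'\prec\Gamma$ are absorbed by the terms $\frac12d_\Gamma$. By \eqref{equiv} and $s\omega^2\le M$ we have $\widehat\cE\simeq\cE$. Using \eqref{equiv} and Young's inequality once more, we find $c_0>0$ such that
\[
-\frac{d\widehat\cE}{ds}+c_0\cD\le C\big(\omega^2\widehat\cE+\cR^2\big).
\]
Gr\"onwall's inequality for decreasing $s$, with $\int_I\omega^2\le M$, gives \eqref{enest}.

If $I\subset[1,2]$, then $\cD\le\cE$. In that case \eqref{key} and \eqref{c1} give $|d\widehat\cE/ds|\lesssim\omega^2\widehat\cE+\cR^2$, and \eqref{enest} holds in both directions. This proves Proposition \ref{P:en}.\hfill$\square$

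\section{Global-in-time well-posedness of the ion model}

By Lemma \ref{L:loc}, the reference flow extends to a regular solution on $[\frac1{1+T},s_+]$ for some $s_+\in(1,2]$. We prove Theorem \ref{T:ion} on the larger interval $I_+=I_T\cup[1,s_+]$, which is needed in \S6. In this section
\[
(m_i,m_e)=(1,0),\qquad \mu=0,\qquad b=\ell,\qquad K=20,\qquad L=11 .
\]
Since $\alpha\le9/2$, we have $r^{\ell-1}\le1$. So the smallness condition in Lemma \ref{L:cor} holds for small $\lambda$.

\subsection{The two states}
Let $(n_i,n_e,v_i)$ be the local solution given by Lemma \ref{L:loc}. Put $E=-\nabla h_e(n_e)$. The density of $\cC_{-E}(n_i,v_i)$ is $n_e$, and we define $v_e$ to be its velocity. This gives a state $\bU$ with zero residuals.

For comparison we take
\[
(\bar n_e,\bar v_e)=(n^*,v^*),\qquad \bar E=-\nabla h_e(n^*),\qquad (\bar n_i,\bar v_i)=\cC_{\bar E}(n^*,v^*).
\]
This is a state with $\bar R_e=0$ and
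\[
\bar R_i=(\bar D_i\bar v_i-D^*v^*)+\nabla\big(h_i(\bar n_i)-h_i(n^*)\big),\qquad D^*=\pa_s+v^*\cdot\nabla .
\]
By Lemma \ref{L:cor} and \eqref{fin}, $\cR\le C\lambda^2$. By Lemmas \ref{L:cor} and \ref{L:dec}, $V_\nu\in S^\ell$ and $\zeta_\nu\in S^{\ell-1}$.

We next show that
\begin{equation}\label{E1}
\cE(1)\le C\lambda^4 .
\end{equation}
The fluid equations express $k+1$ time derivatives of $(n_i,v_i)$ through at most $k$ time derivatives of $(n_i,n_e,v_i)$. By Lemma \ref{L:TF} and induction on $k$, all the quantities $[n_\nu]_j$ and $r^{-1}|v_i|_j$ are bounded at $s=1$, uniformly in $\lambda$. Since $n_e-n_i=\lambda^2s\Delta h_e(n_e)$, we get $|\log(n_e/n_i)|_j\le C_j\lambda^2r^{\ell-1}$ at $s=1$.

Now $(n_i,v_i)$ solves the Euler equations with the additional force $\nabla(h_e(n_i)-h_e(n_e))$, and it has the same data as $(n^*,v^*)$. A second induction on $k$, using \eqref{transp}, gives
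\[
|v_i-v^*|_j+r|\log(n_\nu/n^*)|_j\le C_j\lambda^2r^\ell\qquad\text{at }s=1 .
\]
Consequently $|F|_j\le C_j\lambda^2r^{-1-2\alpha/3}$ at $s=1$, and \eqref{E1} follows from Lemma \ref{L:cor} and \eqref{fin}.

\subsection{Global existence and the error estimate}
Suppose that $\cE(s)+|\int_s^1\cD|\le\lambda^2$ on an interval of existence with endpoint $1$. By Lemma \ref{L:Sob} and $\alpha\le5$,
\begin{equation}\label{ption}
|\zeta_i|_{17}\le C\cG^{1/2}\le C\lambda,\qquad |V_i|_{18}\le Cr\cD^{1/2}\le C\lambda s^{-1/2}r .
\end{equation}
So for small $\lambda$ the quantity $[n_i]_{17}$ is bounded in terms of the reference flow, and $[n_i]_0\le[n^*]_0+1$. Lemma \ref{L:TF} gives $[n_e]_{17}\le C$, and hence $|E|_{16}\le Cr^{-1-2\alpha/3}$. Lemma \ref{L:cor} then gives
\begin{equation}\label{vevi}
|v_e-v_i|_{15}+r|\log(n_e/n_i)|_{15}\le C\lambda^2r^\ell .
\end{equation}
Since $\ell\le\alpha/6$, the hypotheses \eqref{H} hold with $\omega=C(1+\cD^{1/2})$ and with $M$ independent of $\lambda$. Proposition \ref{P:en} and \eqref{E1} give
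\[
\cE(s)+\Big|\int_s^1\cD\Big|\le C\lambda^4\le\tfrac12\lambda^2
\]
for small $\lambda$. By continuity and Lemma \ref{L:loc}, the solution exists on $I_+$ and satisfies this bound there.

Now \eqref{ption}, \eqref{vevi} and Lemma \ref{L:cor} give $|\log(n_\nu/n^*)|_{15}\le C\lambda^2$. The difference $V=v_i-v^*$ vanishes at $s=1$ and solves
\[
D_iV+V\cdot\nabla v^*=g,\qquad |g|_{14}\le C\lambda^2r^{-1-2\alpha/3}.
\]
Here $r^{-1}|v_i|_{18}\le Cs^{-1/2}$ is integrable in $s$. Integration along the characteristics therefore bounds the weighted spatial derivatives of $V$, up to order $14$, by $C\lambda^2r^{-1-2\alpha/3}$. The weighted time derivatives are then bounded through the equation. This proves \eqref{ionest} on $I_+$, and with it Theorem \ref{T:ion}.\hfill$\square$

\section{Global convergence and error estimates}

We return to the masses in \S1, so that $\eps^2/2\le m_e\le\eps^2$. We take $K=8$ and $L=5$. Condition \eqref{cases} holds in both regimes, since in regime (II) we have $\mu^{2/3}=\eps^2(\lambda^2/\eps)^{2/3}\le\eps^2$.

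\subsection{The approximate solution}

\begin{lemma}\label{L:app}
In regimes \textup{(I)} and \textup{(II)} there is a state $\bar\bU$ on $I_+$ with $\bar n_e=\tilde n_e$ and $\int\bar n_\nu=\int\rho_0$ such that
\begin{gather*}
[\bar n_\nu]_9+r^{-1}|\bar v_\nu|_9\le C,\qquad |\bar v_i-\bar v_e|\le C\lambda r^{\alpha/6},\\
\sum_\nu\frac{s^2}{m_\nu}\int w^2|\bar R_\nu|_8^2+\cE(\bar\bU,\tilde\bU)\le C\eta_0^2 .
\end{gather*}
Moreover, $\bar R_\nu$ and $\bar v_\nu-v^*$ belong to $S^b(I_+)$, and $\log(\bar n_\nu/n^*)\in S^{b-1}(I_+)$.
\end{lemma}

\begin{proof}
Put $\Theta=h_i(\tilde n_i)+h_e(\tilde n_e)$ and $\tilde D=\pa_s+\tilde v\cdot\nabla$. In both regimes $\tilde D\tilde v=-\nabla\Theta$. Since $m_i+m_e=1$, this gives
\begin{equation}\label{amb}
m_\nu\tilde D\tilde v+\nabla h_\nu(\tilde n_\nu)+q_\nu\nabla\Phi=0,\qquad\nu=i,e .
\end{equation}

\emph{Regime \textup{(I)}.} Take
\[
\bar E=-\nabla\Phi,\qquad(\bar n_e,\bar v_e)=\cC_{\nabla h_e(\tilde n_e)}(\tilde n_i,\tilde v),\qquad(\bar n_i,\bar v_i)=\cC_{m_e\nabla\Theta}(\tilde n_i,\tilde v).
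\]
Then $\bar n_e=\tilde n_e$. Since $-\Phi=m_e\Theta-h_e(\tilde n_e)$, the Poisson equation holds, so $\bar\bU$ is a state. By \eqref{amb},
\[
\bar R_e=m_e(\bar D_e\bar v_e-\tilde D\tilde v),\qquad \bar R_i=m_i(\bar D_i\bar v_i-\tilde D\tilde v)+\nabla\big(h_i(\bar n_i)-h_i(\tilde n_i)\big).
\]
By \eqref{ionest}, Lemma \ref{L:cor} applies with $j=8$. We use it with $\delta=1$ for the electrons and $\delta=m_e$ for the ions, and obtain
\[
|\bar v_e-\tilde v|_9\le C\lambda^2r^\ell,\qquad s|\bar R_\nu|_8+|\bar v_i-\tilde v|_9+r|\log(\bar n_i/\tilde n_i)|_9\le Cm_e\lambda^2r^\ell .
\]
The stated bounds follow from \eqref{fin} and $\ell\le\alpha/6$.

\emph{Regime \textup{(II)}.} Let $r_*=\mu^{-1/\alpha}$, which is the radius at which the plasma frequency has dropped to order one. Let $\chi$ be a smooth cutoff at scale $r_*$, equal to $1$ for $|y|\le r_*$ and to $0$ for $|y|\ge2r_*$. Take
\[
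\bar E=-\nabla(\chi\Phi),\qquad(\bar n_e,\bar v_e)=(n^*,v^*),\qquad(\bar n_i,\bar v_i)=\cC_{\bar E}(n^*,v^*).
\]
On the support of $\chi$ we have $\theta\simeq1$ and
\begin{equation}\label{supp}
\lambda^2r^{\ell-1}\le\lambda^2r^{\alpha/3}\le C(\lambda^2/\eps)^{2/3},
\end{equation}
which is small. So Lemma \ref{L:cor} applies. In particular, $|\bar v_i-\bar v_e|\le C\lambda^2r^{\alpha/3}\le C\lambda r^{\alpha/6}$ on that support, and the difference vanishes elsewhere.

By \eqref{amb}, $\bar R_\nu=-q_\nu\nabla((1-\chi)\Phi)$, apart from an additional term in $\bar R_i$. That term is supported in $|y|\le2r_*$, and its $|\cdot|_8$-norm is at most $C\lambda^2r^\ell/s$. On $|y|\ge r_*$ we have $w^2\le2\mu$, and since $\alpha>3$,
\[
\int|\nabla((1-\chi)\Phi)|_8^2\le Cr_*^{1-4\alpha/3}\le C\mu .
\]
Therefore the residual norm is at most $C(\lambda^4+\mu^2/m_e)\le C\lambda^4$. Similarly, $\cE(\bar\bU,\tilde\bU)\le C(\lambda^4+\lambda^2\mu)\le C\lambda^4$.

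In both regimes the correcting fields are $o(r^{-2})$, so the corrections do not change the total mass. The membership in the classes $S^b$ follows from the formulas above and from \S5.
\end{proof}

\subsection{Global existence}\label{S:boot}
We now write $\cE$ and $\cD$ for the quantities \eqref{energy} comparing $\bU$ with $\bar\bU$. We first check that, in both regimes,
\begin{equation}\label{wt}
\frac\Lambda\eps\,r^{-3/2}w^{-1}\le\min\big\{r,\ \lambda r^{\alpha/6}\theta^{1/2}\big\}.
\end{equation}
In regime (I) the left side equals $\lambda r^{(\alpha-3)/2}$, and $(\alpha-3)/2\le\alpha/6\le1$ because $\alpha\le9/2$. In regime (II) we have $\Lambda/\eps=\lambda\mu^{1/3}$. The bound $w^{-1}\le\mu^{-1/2}$ shows that the left side is at most $(\lambda^2/\eps)^{1/3}\le1$. The second bound follows from $w^{-1}=r^{\alpha/2}\theta^{-1/2}$ and $\mu^{1/3}r^{\alpha/3}\le\theta$.

Lemma \ref{L:Sob} and \eqref{wt} give
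\begin{equation}\label{pt}
|\zeta_\nu|_5\le C\frac{\cE^{1/2}}\Lambda,\qquad |V_\nu|_6\le C\frac{\cD^{1/2}}\Lambda\min\big\{r,\ \lambda r^{\alpha/6}\theta^{1/2}\big\}.
\end{equation}

Let $\bU$ be the local solution with data satisfying $(\mathrm A_1)$--$(\mathrm A_2)$. By \eqref{mom} and Lemma \ref{L:app}, both $D_\nu v_\nu$ and $\bar D_\nu\bar v_\nu$ lie in $S^b$. So Lemma \ref{L:dec} gives $V_\nu\in S^b$ and $\zeta_\nu\in S^{b-1}$. By the triangle inequality, $\cE(1)\le C(\eta^2+\eta_0^2)$.

Suppose that $\cE(s)+\int_s^1\cD\le\Lambda^2$ on an interval of existence. By \eqref{pt} and Lemma \ref{L:app}, the hypotheses \eqref{H} hold with
\[
\omega=C\big(1+\Lambda^{-1}\cD^{1/2}\big)
\]
and with $M$ independent of $\eps$, $\lambda$ and the interval. Here we used $s\cD\le\Lambda^2$ and $\int\cD\le\Lambda^2$. Proposition \ref{P:en}, with $f_\nu=-\bar R_\nu$, gives
\begin{equation}\label{final}
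\cE(s)+\int_s^1\cD\le C(\eta^2+\eta_0^2)\le C(\delta_0^2+\lambda_0^{2/3})\Lambda^2\le\tfrac12\Lambda^2
\end{equation}
if $\delta_0$ and $\lambda_0$ are small. By \eqref{pt}, the norms in the continuation criterion of Lemma \ref{L:loc} stay bounded away from $s=0$. A continuity argument shows that the solution exists on $I_T$ and satisfies \eqref{final} there. Lemma \ref{L:app} and the triangle inequality give \eqref{mainest}.

\subsection{Existence of prepared data}
Choose a smooth function $\vartheta:[1,s_+]\to[0,1]$ that equals $1$ near $s_+$ and $0$ near $1$. Starting from $\bU(s_+)=\bar\bU(s_+)$, solve \eqref{con} together with the forced equations
\[
m_\nu D_\nu v_\nu+\nabla h_\nu(n_\nu)-q_\nu E=\vartheta(s)\bar R_\nu
\]
for decreasing $s$. Near $s_+$, the state $\bar\bU$ solves this system. By uniqueness $\bU=\bar\bU$ there, so $\cE(s_+)=0$. The difference of the residuals is $f_\nu=(\vartheta-1)\bar R_\nu$, which satisfies $\cR\le C\eta_0$.

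The argument of \S\ref{S:boot}, started at $s_+$, shows that $\bU$ exists on $[1,s_+]$ and that $\cE(1)\le C\eta_0^2$. Near $s=1$ the force vanishes. Hence the time derivatives of $\bU$ at $s=1$ are those computed from \eqref{con}--\eqref{mom}. The values of $\bU$ at $s=1$ are therefore data with $\eta\le C\eta_0$. They satisfy $(\mathrm A_1)$ by Lemmas \ref{L:dec} and \ref{L:app}. They satisfy $(\mathrm A_2)$ once $\lambda_0$ is so small that $C\lambda_0^{1/3}<\delta_0$. Their masses equal $\int\rho_0$ by conservation of mass. This completes the proof of Theorem \ref{T:main}.\hfill$\square$

\subsection{Error estimates in the original variables}
By \eqref{pt}, $|N_i|_7\le Cr^{-\alpha}|\zeta_i|_7$. Since $r^{-\alpha}\le wr$ and $m_i\ge\frac12$, we get $\|N_i\|_{H^7}\le C\cE^{1/2}$. The same argument and Lemma \ref{L:app} give $\|\bar n_i-\tilde n_i\|_{H^7}\le C\eta_0$.

For the electrons we use the Poisson equation, which avoids the loss of a factor $\eps$:
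\[
\|n_e-\tilde n_e\|_{H^7}=\|N_i-\lambda^2s\dive F\|_{H^7}\le C\cE^{1/2}.
\]
With \eqref{final}, this proves the $H^7$ bound in Theorem \ref{T:err}. Sobolev embedding gives the first term of \eqref{err}. Finally,
\[
u_\nu-\tilde u=-s(v_\nu-\tilde v),\qquad\nabla\varphi-\nabla\tilde\varphi=s^3(E+\nabla\Phi).
\]
So the other two terms follow from \eqref{mainest}, Lemma \ref{L:Sob} and $w^{-1}\le r^{\alpha/2}$. This proves Theorem \ref{T:err}.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{C:large}]
Let $\lambda=B^{-1/6}$, and take the solution in regime (II) with $\eta\le C\eta_0$. Then
\[
\big(B\rho_\nu,\ B^{1/3}u_\nu,\ B^{2/3}\varphi\big)(B^{1/3}t,x)
\]
solves \eqref{EP} with Debye length $1$. For fixed $\eps$ we have $\eta_0/\Lambda\to0$ as $B\to\infty$. The form of the data therefore follows from \eqref{pt}, \eqref{supp} and Lemma \ref{L:cor}.
\end{proof}

\section*{Appendix: some basic lemmas}
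\setcounter{section}{7}\setcounter{lemma}{0}\setcounter{equation}{0}

Let $\Omega_0=\{|z|<2\}$, and let $\Omega_l=\{\frac12<|z|<2\}$ for $l\ge1$. The first lemma is the embedding $H^2(\Omega_l)\subset L^\infty(\Omega_l)$, applied after the substitution $y=2^lz$.

\begin{lemma}\label{L:Sob}
For $p\in\R$ and $\mu\ge0$,
\[
r^{3/2+p}\,w\,|g|_j\le C\big\|r^pw\,|g|_{j+2}\big\|_{L^2(\R^3)},
\]
with $C$ independent of $\mu$ and $s$. The same holds with $w$ replaced by $1$.
\end{lemma}

The second lemma is the standard local theory of symmetric hyperbolic systems \cite{Ka,Ma}, in the variables of \cite{MUK}. Put
\[
\|g\|_{(j)}=\sup_{l\ge0}\|g(2^l\cdot)\|_{H^j(\Omega_l)} .
\]
Then $g\in S^0$ exactly when all these norms are finite.

\begin{lemma}\label{L:Kato}
Let $a>0$ and $g\in S^1(I)$, and consider
\begin{equation}\label{MUK}
\pa_s\xi+v\cdot\nabla\xi+\tfrac13\xi\dive v=0,\qquad\pa_sv+v\cdot\nabla v+a\xi\nabla\xi=g .
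\end{equation}
Put $\pi=(\xi,v)/r$. For data $\pi(s_1)\in S^0$ there is a unique local solution with $\pi\in S^0$. Its lifespan is controlled by $\|\pi(s_1)\|_{(3)}$ and $\sup\|g/r\|_{(3)}$, and it continues as long as $\|\pi\|_{(3)}$ is bounded. For $j\ge3$,
\[
\|\pi(s)\|_{(j)}\le C\Big(\|\pi(s_1)\|_{(j)}+\Big|\int_{s_1}^s\|g/r\|_{(j)}\Big|\Big),
\]
with $C$ depending on $j$, $a$ and $\sup\|\pi\|_{(3)}$. The difference $\pi-\pi'$ of two solutions satisfies the corresponding estimate with $j=3$. In that case $C$ depends on $\sup\|\pi\|_{(3)}$ and $\sup\|\pi'\|_{(4)}$.
\end{lemma}

\begin{proof}
System \eqref{MUK} has a constant symmetrizer. It is invariant under the substitution $(\xi,v,g)\mapsto2^{-l}(\xi,v,g)(s,2^lz)$. On each $\Omega_l$ the rescaled propagation speed is at most $C\|\pi\|_{(3)}$. Cut off the rescaled data and force outside a neighbourhood of $\Omega_l$, and apply the $H^j$ theory, for $j>5/2$, on a time interval independent of $l$. By finite speed of propagation the solutions agree on overlaps. The estimates are the usual local energy inequalities on the shells, combined with Moser's inequalities.
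\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ref}]
The first assertion is contained in Lemma \ref{L:loc}. For the second, consider the free flow
\[
Y(s,x)=sx+(1-s)u_0(x),\qquad0\le s\le1 .
\]
If $\varsigma$ is an eigenvalue of $\nabla u_0(x)$, then
\[
|s+(1-s)\varsigma|\ge\max\{(1-s)\kappa,\ s-(1-s)|\varsigma|\}\ge c_1>0,
\]
because $\nabla u_0$ is bounded. Hence $\nabla_xY$ and its inverse are uniformly bounded. By Hadamard's theorem, $Y(s,\cdot)$ is a bi-Lipschitz diffeomorphism of $\R^3$. By the chain rule, its inverse lies in $S^1([0,1])$.

Thus $v'=(\pa_sY)\circ Y^{-1}$ lies in $S^1([0,1])$. It solves $\pa_sv'+v'\cdot\nabla v'=0$ with $v'(1,y)=y-u_0(y)$. So $(0,v')$ solves \eqref{MUK} on $[0,1]$ with $g=0$ and $a=5(A_i+A_e)$.

The data $((\delta\varrho)^{1/3},y-u_0)/r$ differ from those of this solution by $O(\delta^{1/3})$ in $\|\cdot\|_{(3)}$. For small $\delta$, the difference estimate in Lemma \ref{L:Kato} and a continuity argument show that their solution exists on $[0,1]$, with $\pi\in S^0([0,1])$. Finally, $n=\xi^3$ solves the continuity equation with a velocity in $S^1([0,1])$. Hence $\log(r^\alpha n)\in S^0([0,1])$.
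\end{proof}

\end{document}
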